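# Meek's conjecture fails with hidden variables: barriers to greedy search and a consistent alternative

Claude

*Autonomous unpublished manuscript*

**Abstract.** Greedy search recovers a faithful directed acyclic graph because of Meek's conjecture, proved by Chickering in 2002. Its extension to maximal ancestral graphs (MAGs), which allow hidden confounders, has been open since 2005 and is assumed by current score-based algorithms. We disprove it with a ten-vertex example, which also disproves the greedy sparsest poset conjecture of Bernstein, Saeed, Squires and Uhler. Larger local moves do not help: there are spurious optima surrounded by barriers whose width and height are quadratic in the number of vertices. We then show that a greedy search over partial orders recovers every MAG, up to Markov equivalence, from every starting point. We also prove Meek's conjecture whenever the larger graph is compatible with an interval order.

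## 1. Introduction

Sadeghi [13] asks when a distribution is faithful to some graph, and how to find that graph. His characterization requires an ordering of the variables with two stability properties, and he leaves open how to search for it. We study when the graph, or the ordering, can be found greedily in the presence of hidden variables.

Throughout, MAGs have directed and bidirected edges only, and |G| is the number of edges of G. Write **G ≤ H**, and call H an *I-map* of G, if every separation in H holds in G. The graphs are *equivalent* if they have the same separations.

### Previous results

Chickering [2] proved the conjecture of Meek [6] that, for directed acyclic graphs (DAGs) G ≤ H, one can turn G into H by single edge additions and equivalence-preserving edge reversals. This gives the consistency of greedy equivalence search [2] and greedy permutation search [15]. Peña proved an analogue for LWF chain graphs [9] and disproved one for AMP chain graphs [10].

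With hidden variables, the faithful graph can be recovered by searching for separating sets, as in FCI and its descendants [16, 8, 7]. The consistency of greedy search has rested on two conjectures.

**Meek's conjecture for MAGs.** *If G ≤ H, then G can be turned into H by single edge additions and single edge-mark changes, with every intermediate graph a MAG K ≤ H.* The *strong form* also requires each mark change to preserve equivalence.

Zhang and Spirtes [17] proved the case where G and H are equivalent and raised the general problem. Hu and Evans [5, §2.5] state the conjecture and assume it. They observe that other score-based algorithms, such as [3], assume it implicitly.

**The greedy sparsest poset (GSPo) conjecture** [1, Conjecture 1]. *From any starting poset, the GSPo moves lead to a sparsest I-map without ever increasing the number of edges.* The moves are recalled in Section 3. This conjecture was supported by on the order of 100,000 simulated examples.

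### New results

**Theorem 1.** For every N ≥ 1 there are MAGs G ≤ H on 10N vertices, with |H| − |G| = 6N², such that:

1. Every MAG K with G ≤ K ≤ H is equivalent to G or to H.
2. In any sequence from G to H of MAGs K ≤ H containing the adjacencies of G, some step changes at least 6N² edges.
3. For a distribution faithful to G, GSPo started at H never leaves the equivalence class of H.

Thus both conjectures are false.

One might try larger moves, or moves between non-nested models. To cover these, let d(K,K′) count the three-element vertex sets on which K and K′ differ in adjacencies or unshielded colliders. Equivalent MAGs have distance zero. On n vertices, changing one edge costs at most n, and changing all edges at one vertex costs at most n²/2.

**Theorem 2.** For every N ≥ 1 there are MAGs G ≤ H on n = 150N vertices, with |H| − |G| = 333N², that have the following property. Let H = K₀, K₁, …, Kₘ be MAGs that are I-maps of G, with d(Kᵢ,Kᵢ₊₁) ≤ N³/6 for all i and |Kₘ| < |H|. Then |Kᵢ| > |H| + N²/120 for some i.

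So, for an absolute constant c > 0, the trap survives moves that change cn² edges or rewire cn vertices, combined with arbitrary changes of representative in an equivalence class. These orders of growth are the largest possible. Section 4.4 gives the consequence for the BIC score.

The barrier disappears if the search may pass through states that are not I-maps. For a strict partial order ≺, put

C≺(i,j) = {v : v ≺ i or v ≺ j} ∖ {i,j}.

Let D(≺) be the set of pairs {i,j} that are *not* separated in G by C≺(i,j). Under faithfulness, one conditional independence test per pair determines D(≺). Two orders are *neighbours* if they differ in exactly one ordered pair.

**Theorem 3.** For every MAG G on n vertices and every partial order ≺₀, there is a sequence of neighbouring orders ≺₀, …, ≺ₘ, with m < 3n²/2, that ends at the ancestor order of G and satisfies

D(≺₀) ⊇ D(≺₁) ⊇ … ⊇ D(≺ₘ) = skeleton of G.

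This yields a greedy search over partial orders that is consistent for all MAGs, to my knowledge the first with such a guarantee.

Finally, call H an *interval MAG* if its vertices can be assigned real intervals [l(v), r(v)] so that a → b implies r(a) < l(b), and a ↔ b implies that the two intervals meet. DAGs, bidirected graphs and multivariate regression chain graphs are interval MAGs.

**Theorem 4.** The strong form of Meek's conjecture holds for every MAG G and every interval MAG H with G ≤ H.

**Scope.** Theorems 1 and 2 concern unfavourable starting points. They do not assert that a particular implementation started at the empty graph enters a trap. Theorem 3 gives consistency but no polynomial running time, since the search must explore plateaus, as in [15].

## 2. Preliminaries

We write u <_K v if there is a directed path from u to v ≠ u in K. The set An_K(S) consists of S and its ancestors, and S is *ancestral* if An_K(S) = S. Put C_K(i,j) = An_K{i,j} ∖ {i,j}.

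A graph is *ancestral* if it has no directed cycle and no bidirected edge between a vertex and one of its ancestors. An edge uv of such a graph has a tail at u exactly when u <_K v.

An inner vertex of a path is a *collider* if both incident edges have arrowheads there. A path is *open given C* if its colliders lie in An_K(C) and its other inner vertices lie outside C. We write i ⊥ j | C if no path between i and j is open. A *MAG* is an ancestral graph in which every nonadjacent pair is separated by some set. A path is *inducing* if every inner vertex is a collider and an ancestor of an endpoint.

We use the following known facts.

- **(A1)** An ancestral graph is a MAG if and only if no inducing path joins nonadjacent vertices. In a MAG K, nonadjacent i and j are separated by C_K(i,j) [12].
- **(A2)** Separation satisfies the compositional graphoid axioms. For a MAG H, we have K ≤ H if and only if i ⊥ j | C_H(i,j) holds in K for all i, j nonadjacent in H [14].
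- **(A3)** If K ≤ H are MAGs, every adjacency of K is an adjacency of H. If their skeletons agree, they are equivalent [1, Theorem 1; 5].
- **(A4)** We have i ⊥ j | C if and only if C separates i from j in the following undirected graph on S = An(C ∪ {i,j}): join two vertices when some path within S between them has only colliders as inner vertices. Equivalently, no walk from i to j has all its colliders in C and all its other inner vertices outside C [11, 12, 13].
- **(A5)** Every mixed graph without directed cycles has a *projection*: a MAG with the same separations and ancestor relation. Two vertices are adjacent in the projection exactly when the original graph has an inducing path between them [12, §4].

In an ancestral graph, consider an inducing path from i to j with at least one inner vertex. The neighbour of i on the path is not an ancestor of i, so it is an ancestor of j. The same holds with i and j exchanged. Consequently:

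- **(A6)** Each endpoint of such a path has a proper ancestor, neither endpoint is an ancestor of the other, and all edges of the path are bidirected.

**Notation for the examples.** Partition the vertices into classes. Given a partial order < on the classes and a list 𝒩 of pairs of classes, define Γ(<,𝒩) as follows. Distinct vertices are adjacent unless their classes form a pair in 𝒩. An edge is u → v if the class of u is below the class of v, and is bidirected if the classes are equal or incomparable.

This graph is ancestral. In our examples no covering pair of < is listed as nonadjacent, so < is its ancestor order.

## 3. Proof of Theorem 1

Take classes P, Y, W, Z, Q and P′, Y′, W′, Z′, Q′, each of size N. Every definition and statement includes its mirror image, obtained by exchanging primed and unprimed letters. Lower-case letters denote vertices of the corresponding classes. Define two orders by generators, and two lists:

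- <₁ : P < Y < W and Y < Z;
- <₂ : P′ < Y < W;
- 𝒩 : PP′, YY′, ZW, ZQ, PQ;
- 𝒳 : ZP, ZP′, YQ.

Let **G = Γ(<₁, 𝒩 ∪ 𝒳)** and **H = Γ(<₂, 𝒩)**. For N = 1 they have 31 and 37 edges.

The following separations hold in G:

P ⊥ P′,  Y ⊥ Y′ | P∪P′,  Z ⊥ P∪P′∪W | Y,  Q ⊥ P∪Y∪Z.

In each case the listed classes form an ancestral set, so it suffices to inspect the induced subgraph. For the second statement, the edges between classes are P → Y ↔ P′ → Y′ ↔ P. For the third, the only edges leaving Z are the arrows from Y. For the first and fourth, no edge joins the two sides.

These statements cover 𝒩 ∪ 𝒳, so G is a MAG. By (A6), only the pair YY′ could violate maximality of H. But no bidirected edge of H joins Y∪P to Y′∪P′, so H is a MAG. Its pairwise separations are

p ⊥ p′,  y ⊥ y′ | P∪P′,  z ⊥ w | P′∪Y,  z ⊥ q,  p ⊥ q.  (1)

They hold in G, so G ≤ H by (A2).

Now let K ≤ H be any MAG containing the adjacencies of G. It satisfies (1). Since p ⊥ p′, every y is a collider on every path p, y, p′. We also have three implications in K.

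- **If p → y, then y → z for every z.** Otherwise the path w, p, y, z is open given P′∪Y.
- **If y → z, then every edge yp′ has an arrowhead at p′.** Otherwise the path z, y, p′, q is open given ∅.
- **If yp′ has an arrowhead at p′, then p′ → y′ for every y′.** Otherwise the path y, p′, y′ is open given P∪P′.

Together with their mirror images, these implications form a cycle of six conditions. Hence either all six hold for all choices of vertices (*type I*), or none holds for any choice (*type II*). The graph G has type I and H has type II. The conditions concern 6N² distinct edges, which proves part 2.

If K has type I, it has the skeleton of G:

- An edge pz would be p → z, opening w, p, z given P′∪Y.
- An edge yq would open z, y, q given ∅.
- An edge zp′ would have an arrowhead at p′, because z ⊥ q. It would then open z, p′, y, p, w given P′∪Y.

If K has type II, then no y is a K-ancestor of any z, p or p′, and every p′ is a K-ancestor of every y. The G-paths

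p → y → z,  p′ ↔ y → z,  y ↔ p′ ↔ q

therefore show that

*no 𝒳-pair {i,j} is separated in G by C_K(i,j).*  (2)

If also G ≤ K, then K has the skeleton of H by (A1). Part 1 now follows from (A3).

For part 3, we recall the definitions of [1]. Let AG(≺) be the graph with skeleton D(≺), with edges directed according to ≺ and bidirected between incomparable vertices. GSPo associates a MAG to ≺ in three steps: form AG(≺), apply AG to the ancestor order of the result, and take the maximal closure. A move makes an equivalence-preserving mark change and then passes to the MAG associated with the new ancestor order.

Any K equivalent to H has the skeleton of H, so it has type II. By (2), AG(<_K) = K. Thus the MAG associated with <_K is K itself, and no move leaves the class of H. ∎

## 4. Proof of Theorem 2

### 4.1 The graphs

For each t ∈ ℤ/3, take seven classes with the following sizes.

| Pₜ | Yₜ | Fₜ | Eₜ | Qₜ | Wₜ | Zₜ |
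|---|---|---|---|---|---|---|
| N | N | N | 2N | 6N | 7N | 32N |

We suppress t, writing P, P⁺, P⁻ for Pₜ, Pₜ₊₁, Pₜ₋₁. Every statement is made for all t. Define:

- <₁ : P < Y < W, Y < Z, E < Z, F < Q;
- <₂ : P⁺ < Y < W, E < Z, F < Q;
- 𝒩 : ZW, Z⁺W, Z⁺Y, EP, EP⁺, EY, EW, QP, QE, QZ;
- 𝒳 : ZP, ZP⁺, ZP⁻, YQ, Y⁺P, Y⁺Y, Y⁺W.

Let **G = Γ(<₁, 𝒩 ∪ 𝒳)** and **H = Γ(<₂, 𝒩)**. There are 3(96+6+1+1+7)N² = 333N² vertex pairs of type 𝒳.

In G we have

- Z ⊥ P∪P⁺∪W | Y∪E;
- E ⊥ P∪P⁺∪Y∪W;
- Y⁺∪Z⁺ ⊥ P∪Y∪W | P⁺∪E⁺;
- Q ⊥ P∪Y∪E∪Z | F.

Indeed, in each statement the listed classes form an ancestral set. Within it, every edge leaving the first set is an arrow whose tail lies in the conditioning set.

These statements cover 𝒩 ∪ 𝒳, so G is a MAG. By weak union and decomposition, they also give i ⊥ j | C_H(i,j) for every 𝒩-pair.

By (A6), maximality of H needs checking only for ZW, QZ, Z⁺W and Z⁺Y. In the first two cases, the endpoint in W or Q would need a neighbour in E, and it has none. In the other two, no bidirected edge joins Z⁺∪P⁺ to Y∪W∪E⁺. So H is a MAG, and G ≤ H by (A2).

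### 4.2 Locked transversals

Fix a MAG K with G ≤ K, and write < for <_K. A *transversal* R contains one vertex from each of the 21 classes. Denote its members by p, y, w, z, e, f, q, with superscripts as above.

Call R **locked** if K and H have the same adjacencies on R and the following holds for every t:

**(L)** Of the nine vertices of R in the Y-, W- and Z-classes, p is an ancestor of exactly y⁻ and w⁻.

Given the adjacencies, (L) says precisely that p is

- a collider on (z,p,w), (z⁺,p,y), (z⁺,p,w⁺) and (z⁻,p,y⁺), and
- a noncollider on (z,p,y⁻) and (z,p,w⁻).

All these triples are unshielded. So being locked depends only on the adjacencies and unshielded colliders within R.

For any transversal R, call a vertex v **bad** if, in K,

- v ∈ Y is adjacent to z⁺; or
- v ∈ Z is adjacent to w or q; or
- v ∈ W is adjacent to e, z or z⁺.

All other vertices are **good**. Each listed adjacency is an 𝒩-pair, so the members of a locked transversal are good.

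**Lemma 5.** Suppose R is locked.

(a) If u lies in a P-class and v is a good vertex of a Y-, W- or Z-class, then u < v if and only if u <_H v.

(b) Every 𝒳-pair with good endpoints is adjacent in K.

*Proof.* The graph K contains all adjacencies of G. We repeatedly use this consequence of (A1) and G ≤ K:

(∗) If i and j are nonadjacent in K, no G-path between them has all its colliders in An_K{i,j} and all its other inner vertices outside that set.

Paths displayed with arrows below are paths of G.

*Step 0.* Since p⁺ < y, condition (L) shows that y is not an ancestor of y⁺, y⁻, z, z⁺ or z⁻.

*Step 1: any u ∈ P.* Applying (∗) to y⁻ ↔ u → y → z shows that u < y⁻ or u < z. By (L), neither p⁺ nor p⁻ is then an ancestor of u. The path e⁺ ↔ u ↔ p⁺ shows that u is not an ancestor of e⁺ or p⁺.

*Step 2: a good v ∈ W.* The path v ← y → z gives y < v. The paths v ↔ u ↔ e, for u ∈ P⁻∪E⁺, show that v has no ancestor in P⁻∪E⁺. The path v ↔ e⁺ → z⁺ then gives e⁺ < z⁺.

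Suppose u < v for some u ∈ P, and consider the K-path

v, e⁺, u, p⁺, z⁺.

We have e⁺ ≮ v, hence e⁺ ≮ u. Step 1 and (L) give the other arrowheads needed to make all three inner vertices colliders. Moreover e⁺ < z⁺, u < v and p⁺ < y < v. The path is therefore inducing, although v and z⁺ are nonadjacent. This contradiction shows that **v has no ancestor in P∪P⁻**.

*Step 3: a good v ∈ Z.* The path v ↔ f → q puts f in An_K{v,q}. The paths v ↔ f ↔ u ↔ q, for u ∈ P⁺∪P⁻, then show that v has no ancestor in P⁺∪P⁻. In particular y ≮ v.

Suppose u < v for some u ∈ P. By Step 2, y < w and u ≮ w, so u ≮ y. Also y ≮ u, because y ≮ v. Thus w, u, y, v is an inducing path of K between nonadjacent vertices, a contradiction. So **v has no ancestor in any P-class**.

Taking v = z and using Step 1 gives u < y⁻ for every u ∈ P. Shifting t, every vertex of P⁺ is an ancestor of y, and hence of every good vertex of W.

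*Step 4: a good v ∈ Y.* The path w ← v → z gives v < w or v < z. By Steps 2 and 3, **v has no ancestor in P∪P⁻**. Since p⁻ < y⁺, it follows that y⁺ ≮ v.

For u ∈ P⁺, apply (∗) to v ↔ u → y⁺ → z⁺. Steps 0 and 3 leave only the possibility **u < v**. This completes (a).

*Step 5: proof of (b).* Let u, v be a good 𝒳-pair, and suppose they are nonadjacent.

- *v ∈ Z and u in a P-class.* We have y ≮ v. Also y ≮ u: either u ∈ P⁺ and u < y, or p⁺ ≮ u by Step 1. If u ∈ P, the path u → y → v contradicts (∗). Otherwise p is an ancestor of neither endpoint, and u ↔ p → y → v contradicts (∗).
- *v ∈ Y and u ∈ Q.* Since p⁺ < v, the path v ↔ p⁺ ↔ u contradicts (∗).
- *v ∈ Y⁺ and u ∈ P.* The vertex p⁺ is an ancestor of neither endpoint, so u ↔ p⁺ → v contradicts (∗).
- *v ∈ Y⁺ and u ∈ Y∪W.* The sequence u, p⁻, p⁺, v is a path of K; for u ∈ Y, its first edge exists by the preceding case. By Step 1, p⁻ and p⁺ are incomparable. By (a), p⁻ ≮ u, p⁺ ≮ v, p⁻ < v and p⁺ < u. The path is inducing, a contradiction. ∎

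### 4.3 Counting edges

Let λ = λ(K) be the fraction of transversals that are locked. Let α count the 𝒩-pairs adjacent in K, and β the 𝒳-pairs nonadjacent in K. Then

|K| − |H| = α − β.

Let m(v) be the number of 𝒳-pairs containing v. It equals 16N, 3N and N for v in Y, Z and W, respectively. By Lemma 5(b), every locked R satisfies

β ≤ Σ_{v bad} m(v).

Choose R uniformly from all transversals. An adjacent 𝒩-pair makes one endpoint bad only if the other is chosen for R. Its contribution to the expected sum is therefore bounded as follows.

| Pair | YZ⁺ | ZQ | WE | ZW | WZ⁺ |
|---|---|---|---|---|---|
| Bound | 16/32 | 3/6 | 1/2 | 3/7 + 1/32 | 1/32 |

Every entry is at most 1/2, so

λβ ≤ α/2.  (3)

Next choose R and R′ independently. Suppose R is locked and R∪R′ contains no adjacent 𝒩-pair. Then all vertices of R′ are good relative to R, so R′ is locked by Lemma 5. A given 𝒩-pair lies in R∪R′ with probability at most 4/N². Hence

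λ(1−λ) ≤ 4α/N².  (4)

Combining (3) and (4), whenever λ ≥ 2/3 we have

|K| − |H| ≥ α/4 ≥ λ(1−λ)N²/16.  (5)

Each vertex triple lies in at most a 1/N³ fraction of the transversals. Therefore |λ(K) − λ(K′)| ≤ d(K,K′)/N³.

Along the sequence in Theorem 2, λ starts at 1 and changes by at most 1/6 per step. By (5), it ends below 2/3. So some Kᵢ has 2/3 ≤ λ ≤ 5/6, and (5) gives

|Kᵢ| − |H| ≥ 5N²/576 > N²/120. ∎

### 4.4 Consequence for BIC

There is a Gaussian distribution faithful to G [12, Theorem 7.5]. Gaussian MAG models are curved exponential families whose dimension is the number of edges plus a constant [12, §8]. By consistency of BIC [4], with probability tending to one, BIC prefers every I-map to every other MAG, and prefers sparser I-maps to denser ones.

On this event, consider any search that starts at H, takes steps with d ≤ N³/6, and never worsens BIC. By Theorem 2, it always has 333N² more edges than the truth.

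The trap is also reachable from the saturated model. By Lemma 6 below, H is obtained from the complete MAG Γ(<₂,∅) by single edge deletions through I-maps. On the same event, each deletion improves BIC.

## 5. Proof of Theorem 3

Write < for <_G. We use two properties of separation in G.

- **Upward stability.** If i ⊥ j | C and k ∈ An(C∪{i,j}) ∖ {i,j}, then i ⊥ j | C∪{k}.
- **Downward stability.** If i ⊥ j | C and k ∈ C has no proper descendant in C∪{i,j}, then i ⊥ j | C∖{k}.

These are Sadeghi's ordered stabilities [13], the first in a slightly stronger form. Both follow from (A4). In the first case the undirected graph is unchanged. In the second it is replaced by a subgraph not containing k.

We change the order ≺ while growing a set A, initially empty. Between rounds we maintain:

- **(I1)** If b ∈ A and a ≺ b, then a ∈ A and a < b.
- **(I2)** If a ∈ A and a < b, then a ≺ b.

In each round, choose x to be ≺-minimal outside A. All its predecessors lie in A.

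**Phase 1: remove the false predecessors of x.** While some a ≺ x has a ≮ x, choose a ≺-maximal such a.

There is no c with a ≺ c ≺ x. Otherwise (I1) would give a < c and maximality would give c < x, so a < x. Deleting the pair (a,x) therefore leaves a partial order. It preserves (I1) and (I2).

The only conditioning sets that change are sets C≺(x,j), which can lose a. Suppose one does. The new set C≺(x,j)∪{x,j} is closed under predecessors and omits a. By (I2), it contains no descendant of a in G. Downward stability shows that a separated pair stays separated. So D does not grow.

**Phase 2: put x below its true descendants.** Every predecessor of x is now a true ancestor of x. Let

U = {v : b ⪯ v for some b with x < b}.

This set is closed under ≺-successors. It contains neither x nor a predecessor of x, since either would give a directed cycle in G. Also, every predecessor a of x already precedes all of U: if x < b ⪯ v, then a < b, and (I2) gives a ≺ v.

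Add the missing pairs (x,v), for v ∈ U, one at a time, always taking a ≺-maximal remaining v. By the preceding observations, each addition leaves a partial order.

Only sets C≺(v,j) change, and they can only gain x. Since x < b for some b ⪯ v, upward stability applies. Again D does not grow.

Now add x to A. Condition (I2) holds by construction. For (I1), the predecessors of x were corrected in Phase 1. If a new pair (x,v) has v ∈ A, then x < b ⪯ v for some b, and the old (I1) gives x < v.

When A contains every vertex, (I1) and (I2) say that ≺ equals <. Then D is the skeleton of G, by (A1). A round uses at most |A| deletions and n−1 additions, so there are fewer than 3n²/2 steps. ∎

**The algorithm.**

1. Start from any partial order.
2. Explore the orders reachable from it through neighbours with the same D. If one has a neighbour whose D is a proper subset, move there and repeat this step.
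3. Otherwise, choose an explored order ≺ for which AG(≺), defined in Section 3, is a MAG with ancestor order ≺. Output that MAG.

Evaluating a neighbour takes at most n−2 independence tests.

By Theorem 3, when the algorithm reaches step 3, D is the true skeleton and <_G has been explored. So an order as in step 3 exists. Any such order gives an I-map by (A2), and that I-map is equivalent to G by (A3). Only finitely many different tests can occur. Hence the algorithm is consistent under faithfulness whenever its tests are consistent.

The graph AG(≺) is due to Bernstein et al. [1], who convert it into an I-map before scoring it. Here the I-map requirement is imposed only at the end.

## 6. Proof of Theorem 4

**Lemma 6.** If a MAG K is a spanning subgraph of a MAG M, then M is obtained from K by single edge additions through MAGs.

*Proof.* If M ≠ K, it suffices to find an edge of M outside K whose deletion leaves a MAG. After deleting an edge ij, only the pair i, j can violate (A1).

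If some such edge is i → j, delete it. On an inducing path between i and j, the neighbour of j would be an ancestor of i, and hence of j in M. This contradicts the arrowhead at that neighbour.

Otherwise K and M have the same ancestors. Delete an edge i ↔ j outside K with An{i,j} minimal under inclusion. By (A6), a remaining inducing path between i and j consists of bidirected edges kl within An{i,j}. Each has An{k,l} ⊊ An{i,j}, because i and j are the maximal elements of the latter set. So the whole path lies in K, contradicting (A1). ∎

We next use a result of Zhang and Spirtes [17, Lemma 1]. Replacing a → b in a MAG by a ↔ b gives an equivalent MAG if:

1. there is no other directed path from a to b;
2. c → a implies c → b, and c ↔ a implies c → b or c ↔ b;
3. there is no path x, c₁, …, cₖ, a, b, with k ≥ 1 and x nonadjacent to b, on which every cᵢ is a collider and a parent of b.

**Lemma 7.** Let a MAG K contain a → b or a ↔ b, and let K⁺ be K with both edges present. Suppose that, in K⁺, the edge a → b is the only directed path from a to b, and a ↔ b is the only bidirected edge joining a vertex to an ancestor. Let M be the projection of K⁺.

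Then replacing a → b in M by a ↔ b gives an equivalent MAG M′, and K is a subgraph of M or of M′.

*Proof.* The subgraph assertion and condition 1 follow from (A5) and the hypotheses.

Consider a path x, c₁, …, cₖ, a in M, with k ≥ 0, that has an arrowhead at a and on which every cᵢ is a collider and a parent of b. We claim that x is adjacent to b.

Each edge of this path corresponds to an inducing path of K⁺ with an arrowhead wherever the edge has one. Indeed, a tail at an endpoint would make that endpoint an ancestor of the other. Concatenate these paths and append a ↔ b. This gives a walk from x to b whose inner vertices are colliders in An{x,b}. Removing repetitions gives an inducing path, which proves the claim.

The case k = 0 gives the adjacencies in condition 2, and ancestrality gives their orientations. On a path as in condition 3, the edge a → cₖ is excluded by condition 1, so there is an arrowhead at a. The claim then rules the path out. ∎

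*Proof of Theorem 4.* By enlarging the intervals of H slightly, assume their endpoints are distinct. Put pre(i) = {v : r(v) < l(i)}. For i and j nonadjacent in H with l(j) < l(i), consider the statement

σᵢⱼ : i ⊥ j | pre(i)∖{j}.

These statements hold in H. The set Sᵢⱼ = pre(i)∪{i,j} is ancestral, and within it i is adjacent only to its parents.

Conversely, suppose a MAG K satisfies all σᵢⱼ. Intersection and contraction give

i ⊥ (pre(i)∪{j}) ∖ pa_H(i) | pa_H(i),

where pa_H(i) is the set of parents of i. Since pa_H(i) ⊆ C_H(i,j) ⊆ pre(i), weak union and (A2) give K ≤ H.

Now take any MAG K ≤ H. Define its *defects* to be:

- edges a → b with r(a) > l(b), which have *time* r(a);
- edges a ↔ b with r(a) < l(b), which have *time* l(b).

If there are no defects, K is a subgraph of H and Lemma 6 finishes the proof. Otherwise, let τ be the latest time of a defect. Working from this end adapts Chickering's sink-first strategy [2]. By the choice of τ:

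(†) If r(v) > τ, every proper K-descendant x of v has l(x) > r(v).

We choose a defect of time τ to which Lemma 7 applies.

*Case 1: a → b, with τ = r(a).* Among the defects out of a, choose b to be <_K-minimal. Suppose another directed path from a to b begins with a → c. If l(c) > τ, then (†) gives l(b) > τ, which is false. So a → c is a defect, contradicting the choice of b. Adding a ↔ b changes no ancestors, so Lemma 7 applies.

*Case 2: a ↔ b, with τ = l(b).* Among the defects of this time, choose a to be <_K-minimal. The only directed path from a to b in K⁺ is the new edge.

Suppose c ↔ x and c is a K⁺-ancestor of x. Then c ∈ An_K(a), and x is b or a K-descendant of b. By (†), r(c) < τ ≤ l(x). So c ↔ x is a defect of time at least τ. This forces x = b and then c = a. Again Lemma 7 applies.

We check that every σᵢⱼ still holds in K⁺.

- *l(i) > τ.* By (†), and because r(a) ≤ τ, every K⁺-parent of a member of Sᵢⱼ lies in pre(i). Thus Sᵢⱼ is ancestral and contains no child of i. The vertex i is neither a nor b, and is not adjacent to j. It has no bidirected edge to pre(i), since that would be a later defect. So its neighbours in Sᵢⱼ are parents in the conditioning set, and σᵢⱼ holds.
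- *Case 1, with l(i) < τ.* Here a ∉ pre(i), so a is never a collider on an open walk as in (A4). Replacing a ↔ b by a → b would turn such a walk into an open walk of K.
- *Case 2, with l(i) < τ.* By (†), b ∉ An_{K⁺}(Sᵢⱼ). The new edge is therefore irrelevant.
- *Case 2, with i = b.* A path from b using the new edge begins b ← a. It is blocked at a, which lies in pre(b)∖{j}.

Hence M ≤ H and M′ ≤ H. By Lemmas 6 and 7, we can add edges to K one at a time to reach one of M and M′, and then pass to the other by one equivalence-preserving mark change. Every intermediate graph is a MAG that is ≤ H.

Either this increases the number of edges, or it keeps the skeleton and makes one more mark agree with H. Starting from K = G and repeating, the process therefore terminates at H. ∎

Applying Theorem 4 and considering the last edge addition gives a stopping certificate. Suppose an I-map H of G is equivalent to an interval MAG, and no MAG equivalent to H has an edge whose deletion leaves a MAG that is an I-map of G. Then H is equivalent to G.
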